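\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={5.8in,8.3in},centering]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title{Guided diffusion bridges on arbitrary Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

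\begin{document}

\begin{abstract}
A diffusion bridge on a manifold can be simulated by adding the logarithmic gradient of the heat kernel to the drift and reweighting the paths. Corstanje, van der Meulen, Schauer and Sommer proved that the guided law and the bridge law are equivalent when the manifold is compact and the drift is smooth. We determine what happens without these assumptions. On every Riemannian manifold, and for every locally bounded measurable drift, the bridge is absolutely continuous with respect to the guided process. The usual weight is correct once it is set to zero on exploding paths. The laws are equivalent whenever the growth of the drift satisfies Osgood's condition, with no assumption on curvature or completeness, and this growth condition is optimal. Equivalence can fail for a non-explosive diffusion with cubic drift in the plane. Finally, the heat kernel of a different metric gives a valid guide if and only if the two metrics agree at the target point. Otherwise the laws are mutually singular.
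\end{abstract}

\maketitle

\section{Introduction}

Let $(M,m)$ be a connected Riemannian manifold of dimension $d$ without boundary. It need not be compact or complete. Let $V$ be a time-dependent Borel vector field that is bounded on compact subsets of $[0,T]\times M$. We consider the diffusion $X$ with generator
\[
\fL=\tfrac12\Delta+V,
\]
started at $x_0$ and conditioned on $X_T=x_T$. The law $\PP^h$ of this bridge is determined by the transition density $h(t,x)=p(t,x;T,x_T)$, which is usually unknown. A guided process uses a known positive function $g$ in place of $h$ and has drift $V+\nabla\log g$. We denote its law by $\PP^g$ and ask for which $M$, $V$ and $g$ the bridge can be recovered from it by reweighting.

\subsection{Motivation and applications}
Guided processes serve as proposals when the path of a diffusion between two observations has to be imputed. Importance sampling and Metropolis--Hastings algorithms built on them are correct only if $\PP^h\ll\PP^g$ on the whole time interval. The difficulty lies at time $T$, where the guiding term is singular.

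Several state spaces used in applications are not compact, among them hyperbolic space and the cone of positive definite matrices. Others are compact but carry a metric whose heat kernel is unknown, such as a torus embedded in $\RR^3$. Our results cover both situations.

\subsection{Related work}
The closest work is that of Corstanje, van der Meulen, Schauer and Sommer \cite{CMSS}. They introduced guiding by the heat kernel and proved $\PP^h\sim\PP^g$, with an explicit density, for compact $M$ and smooth $V$ \cite[Theorem 3.4]{CMSS}. Their proof verifies the conditions of a general theorem in \cite{CMS} by means of global Gaussian bounds. On the basis of simulations they suggest that the result may extend to the Poincar\'e disk. They also transport it along diffeomorphisms \cite[Theorem 4.2]{CMSS}. The noise is transported as well, so the metric that drives the diffusion remains isometric to the one that supplies the heat kernel.

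In Euclidean space the method goes back to Delyon and Hu \cite{DH} and to Schauer, van der Meulen and van Zanten \cite{SMZ}; see \cite{BMS} for degenerate noise. The requirement that the true and auxiliary diffusion coefficients match at the end point comes from \cite{SMZ}, where a Gaussian example shows that a mismatch can make the laws singular. Handling a drift perturbation by Girsanov's theorem, relative to an exact reference bridge, is an idea found in \cite{DH} and recently, for bounded perturbations of linear models, in \cite{vdM}. We use it too. Guiding on manifolds by the squared distance is studied in \cite{JS}, under a Lyapunov condition, and in \cite{BPD}. For the Brownian bridge itself, results without curvature assumptions are given in \cite{Gun,CLW,NSa}.

\subsection{Approach and main results}
Our starting point is Theorem \ref{thm:criterion}. It gives $\PP^h\ll\PP^g$, together with the density, as soon as $g$ tends to a point mass at $x_T$ and $(\partial_t+\fL)g$ is locally integrable up to time $T$. The proof rests on Duhamel's formula, as in the classical parametrix method, and needs no bounds on $p$. The main results are the following.
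\begin{enumerate}
\item For all $M$ and $V$, the likelihood ratio of \cite{CMSS} is valid after multiplication by the indicator of non-explosion. The laws are equivalent exactly when the guided process does not explode (Theorem \ref{thm:main}).
\item On every $M$ they are equivalent if $|V|\le\rho(\dist(\cdot,x_T))$ for a nondecreasing $\rho$ with $\int^\infty\dd s/\rho(s)=\infty$ (Theorem \ref{thm:osgood}).
\item No larger class of functions $\rho$ will do. Moreover, the natural conjecture that equivalence holds whenever $X$ itself does not explode is false (Theorem \ref{thm:sharp}).
\item If $g$ is the heat kernel of another metric $\tilde m$, then $\PP^h\ll\PP^g$ if $\tilde m(x_T)=m(x_T)$, and $\PP^h\perp\PP^g$ otherwise. On a compact manifold, agreement at this single point gives equivalence (Theorem \ref{thm:comparison}).
\end{enumerate}

\subsection{Outline}
Section \ref{sec:background} sets up diffusions that may explode. The results are stated in Sections \ref{sec:guided} and \ref{sec:comparison}. Section \ref{sec:examples} applies them to the torus and the Poincar\'e disk, and Section \ref{sec:proofs} contains the proofs.

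\section{Background on SDEs on manifolds}\label{sec:background}

We write $\tau=T-t$ throughout. Unless stated otherwise, norms, gradients and the volume measure $\dd x$ are those of $m$.

Let $\Omega$ be the space of continuous maps from $[0,T)$ to the one-point compactification $M\cup\{\infty\}$ that stay at $\infty$ once they reach it. Let $X$ be the coordinate process, $(\cF_t)$ its filtration and $\cF=\bigvee_{t<T}\cF_t$. Absolute continuity and singularity always refer to $\cF$. The lifetime $\zeta$ is the hitting time of $\infty$, with $\zeta=T$ if there is none. Put
\[
\cN=\{X([0,T))\text{ lies in a compact subset of }M\},\qquad
S=\Big\{\lim_{t\uparrow T}X_t=x_T\Big\}\subseteq\cN .
\]
A path outside $\cN$ is said to \emph{explode}. Fix relatively compact open sets $O_n\uparrow M$, and let $\sigma_n$ be the minimum of $T-2^{-n}T$ and the exit time from $O_n$. Then $\sigma_n<\zeta$, $\sigma_n\uparrow\zeta$ and $\cF=\bigvee_n\cF_{\sigma_n}$.

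Let $b$ be a Borel vector field that is bounded on compact subsets of $[0,T)\times M$. Up to explosion there is a unique law $\PP_b$ on $\Omega$ for the diffusion with generator $\frac12\Delta+b$ started at $x_0$ \cite{SV,Hsu}. We denote by $U$ the horizontal lift of $X$ to the orthonormal frame bundle, and by $W$ the driving Brownian motion. We use Girsanov's theorem in the following standard form.

\begin{lem}\label{lem:girsanov}
Let $b,b'$ be two such vector fields. For $t<\zeta$ put $J_t=\int_0^t|b'-b|^2(s,X_s)\dd s$ and, under $\PP_b$, $L_t=\int_0^t\langle b'-b,U_s\dd W_s\rangle$.
\begin{enumerate}
\item[(i)] For every stopping time $\sigma$, $\dd\PP_{b'}=\exp(L_\sigma-\frac12J_\sigma)\dd\PP_b$ on $\cF_\sigma\cap\{\sigma<\zeta\}$.
\item[(ii)] The two laws are equivalent on $\{J_{\zeta-}<\infty\}$ and mutually singular on $\{J_{\zeta-}=\infty\}$.
\end{enumerate}
\end{lem}
\begin{proof}
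For (i), apply Girsanov's theorem on $\cF_{\sigma_n}$, restrict to $\{\sigma<\sigma_n\}$ and let $n\to\infty$. For (ii), the absolutely continuous part of $\PP_{b'}$ with respect to $\PP_b$ has density $\lim_n\exp(L_{\sigma_n}-\frac12J_{\sigma_n})$. As $L$ is a time-changed Brownian motion, this limit is almost surely positive on $\{J_{\zeta-}<\infty\}$ and zero on the complement. Now exchange $b$ and $b'$.
\end{proof}

Let $\PP=\PP_V$. Under $\PP$, the process killed at $\zeta$ has a transition density $p(s,x;t,y)$ for $0\le s<t\le T$. It is positive, jointly continuous, and satisfies the Chapman--Kolmogorov equation at every point. For the Dirichlet kernels of smooth relatively compact domains this is classical \cite{Aro}, because in a chart $\fL$ has divergence form with bounded lower-order terms. The density $p$ is the increasing limit of these kernels. It is finite and continuous by the bound $\int p\dd y\le1$ and the local Harnack and H\"older estimates. For $V=0$ we have $p(s,x;t,y)=\kappa(t-s,x,y)$, where $\kappa$ is the minimal heat kernel of $\frac12\Delta$.

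\section{Guided processes on manifolds}\label{sec:guided}

Put $\fA=\partial_t+\fL$ and $h(t,x)=p(t,x;T,x_T)$. The bridge law $\PP^h$ is defined by
\begin{equation}\label{eq:Ph}
h(0,x_0)\dd\PP^h=h(t,X_t)\dd\PP\qquad\text{on }\cF_t\cap\{t<\zeta\},\quad t<T.
\end{equation}
By the Chapman--Kolmogorov equation this determines a probability measure with $\PP^h(\zeta=T)=1$, whether or not $X$ explodes under $\PP$.

A \emph{guiding function} is a positive function $g\in C^{1,2}([0,T)\times M)$. The guided process has law $\PP^g=\PP_{V+\nabla\log g}$ and generator $\fL^g=\fL+\nabla\log g$, and we write $\fA^g=\partial_t+\fL^g$. Let
\[
\Psi_t=\exp\Big(\int_0^t\frac{\fA g}{g}(s,X_s)\dd s\Big).
\]
Lemma \ref{lem:girsanov}(i) and It\^o's formula for $\log g$ give
\begin{equation}\label{eq:Pg}
g(0,x_0)\,\Psi_t\dd\PP^g=g(t,X_t)\dd\PP\qquad\text{on }\cF_t\cap\{t<\zeta\},\quad t<T.
\end{equation}

\begin{thm}\label{thm:criterion}
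Let $g$ be a guiding function. Suppose that every neighbourhood of $x_T$ contains the support of some $\chi\in C_c^\infty(M)$, with $0\le\chi\le1$ and $\chi=1$ near $x_T$, such that $G=\chi g$ satisfies
\begin{enumerate}
\item[(a)] $\int_M f(x)G(t,x)\dd x\to f(x_T)$ as $t\uparrow T$, for every continuous $f$;
\item[(b)] $\int_0^T\int_M|\fA G|\dd x\dd t<\infty$.
\end{enumerate}
Let $S_g=S\cap\{\int_0^T|\fA g/g|(t,X_t)\dd t<\infty\}$. Then $\PP^h\ll\PP^g$ and
\[
\frac{\dd\PP^h}{\dd\PP^g}=\frac{g(0,x_0)}{h(0,x_0)}\,\Psi_T\,\ind_{S_g}.
\]
\end{thm}

\subsection{Guiding induced by the heat kernel}
In this subsection $g(t,x)=\kappa(T-t,x,x_T)$, so that $\fA g/g=V\log g$.

\begin{thm}\label{thm:main}
For every $M$ and $V$, $\PP^g$-almost every path in $\cN$ tends to $x_T$ and satisfies $\int_0^T|V\log g|(t,X_t)\dd t<\infty$. Moreover $\PP^h\ll\PP^g$, with
\begin{equation}\label{eq:RN}
\frac{\dd\PP^h}{\dd\PP^g}=\frac{g(0,x_0)}{h(0,x_0)}\,\Psi_T\,\ind_{\cN}.
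\end{equation}
In particular $\PP^h\sim\PP^g(\,\cdot\mid\cN)$, and $\PP^h\sim\PP^g$ if and only if $\PP^g(\cN)=1$.
\end{thm}

For compact $M$ we have $\PP^g(\cN)=1$, and we recover \cite[Theorem 3.4]{CMSS}. Integration of \eqref{eq:RN} shows that, on every manifold,
\begin{equation}\label{eq:density}
p(0,x_0;T,x_T)=g(0,x_0)\,\EE^g[\Psi_T\ind_\cN].
\end{equation}

Brownian motion may explode even on a complete manifold. Nevertheless, the next condition for equivalence involves no curvature bound. Let $r=\dist(\cdot,x_T)$.

\begin{thm}\label{thm:osgood}
Let $\rho\colon[0,\infty)\to(0,\infty)$ be nondecreasing with $\int_0^\infty\dd s/\rho(s)=\infty$. If $|V(t,x)|\le\rho(r(x))$ for all $t$ and $x$, then $\PP^g(\cN)=1$ and hence $\PP^h\sim\PP^g$.
\end{thm}

This includes drifts of order $r$ and of order $r\log r$. The next result shows that the indicator in \eqref{eq:RN} cannot be dropped in general.

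\begin{thm}\label{thm:sharp}
In each of the following cases $\PP^g(\zeta\le T/2)>0$ for all $x_0$ and $T$, so that $\PP^h$ and $\PP^g$ are not equivalent.
\begin{enumerate}
\item[(i)] $M=\RR$, $x_T=0$ and $V(x)=\rho(|x|)$, where $\rho$ is any positive nondecreasing function with $\int_0^\infty\dd s/\rho(s)<\infty$.
\item[(ii)] $M=\RR^2$ with coordinates $(y,w)$, $x_T=0$ and
\[
V=(w-y^2)(\partial_y+2y\,\partial_w).
\]
\end{enumerate}
In case (ii) the unconditioned diffusion does not explode, whatever its starting point.
\end{thm}

For bounded drifts, all positive and negative moments of the weight are finite.

\begin{cor}\label{cor:moments}
Let $V$ be bounded, and let $p_\lambda$ be the transition density for the drift $\lambda V$. On every $M$ and for every $\gamma\in\RR$,
\[
\EE^g\Psi_T^\gamma\le\Big(\frac{p_{2\gamma}(0,x_0;T,x_T)}{g(0,x_0)}\Big)^{1/2}\exp\Big(\tfrac12(2\gamma-1)^2\,T\,\|V\|_\infty^2\Big)<\infty .
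\]
\end{cor}

\section{Guiding with comparison manifolds}\label{sec:comparison}

Suppose that $\Phi$ is a diffeomorphism from $M$ onto a manifold whose heat kernel is known. Pulling back gives a second metric $\tilde m$ on $M$ with known minimal heat kernel $\tilde\kappa$. We keep the diffusion $X$, driven by $m$, and borrow only the guiding function. In particular the guiding term $\nabla\log g$ is still a gradient with respect to $m$.

\begin{thm}\label{thm:comparison}
Let $\tilde m$ be any Riemannian metric on $M$, and let $g(t,x)=\tilde\kappa(T-t,x,x_T)$. Then $\PP^g(\cN\setminus S)=0$, and the following dichotomy holds.
\begin{enumerate}
\item[(i)] If $\tilde m(x_T)=m(x_T)$, then $\int_0^T|\fA g/g|(t,X_t)\dd t<\infty$ holds $\PP^g$-almost surely on $\cN$, and \eqref{eq:RN} is valid.
\item[(ii)] If $\tilde m(x_T)\ne m(x_T)$, then $\PP^h\perp\PP^g$.
\end{enumerate}
In particular, on a compact manifold $\PP^h\sim\PP^g$ if and only if $\tilde m(x_T)=m(x_T)$.
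\end{thm}

The matching condition can always be arranged. Let $A$ be the positive definite map of $T_{x_T}M$ with $\tilde m(A\cdot,A\cdot)=m$. In a chart centred at $x_T$, cut off the linear vector field $x\mapsto(\log A)x$, and let $F$ be its time-one flow. Then $\Phi\circ F$ pulls the comparison metric back to one that agrees with $m$ at $x_T$.

The dichotomy depends only on the shape of $g$ near the target.

\begin{defn}\label{def:gauss}
Let $Q$ be an inner product on $T_{x_T}M$. A guiding function is \emph{Gaussian at $x_T$ with precision $Q$} if, on a ball in a chart centred at $x_T$,
\[
g(t,x)=(2\pi\tau)^{-d/2}\exp\big(-\psi(x)/\tau+\alpha(\tau,x)\big).
\]
Here $\psi$ is smooth with $\psi(x)=\frac12Q(x,x)+O(|x|^3)$, the functions $\alpha$, $\partial_\tau\alpha$, $\partial_x\alpha$ and $\partial_x^2\alpha$ are bounded, and $\alpha(\tau,x)\to0$ as $(\tau,x)\to(0,0)$.
\end{defn}

\begin{prop}\label{prop:gauss}
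Let $g$ be Gaussian at $x_T$ with precision $Q$. If $Q=m(x_T)$, then $\PP^g(S\setminus S_g)=0$ and
\[
\frac{\dd\PP^h}{\dd\PP^g}=\frac{g(0,x_0)}{h(0,x_0)}\,\Psi_T\,\ind_S .
\]
If $Q\neq m(x_T)$, then $\PP^h\perp\PP^g$.
\end{prop}

Thus absolute continuity requires no heat kernel at all. One may take $\alpha=0$ and any smooth $\psi$ on $M$ that equals $r^2/2$ near $x_T$. On a Cartan--Hadamard manifold, such as the positive definite matrices with the affine-invariant metric, $\psi=r^2/2$ is itself smooth and gives the radial guiding term used in \cite{JS,BPD}.

\section{Examples}\label{sec:examples}

\subsection{Bridge simulation}
If $V$ is locally Lipschitz, the guided path is a function of $W$. By \eqref{eq:RN}, the bridge is then obtained by tilting Wiener measure with $\Psi_T\ind_\cN$. The Metropolis--Hastings sampler of \cite[Algorithm 1]{CMSS} therefore has the correct target on every manifold, provided exploding proposals are rejected.

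\subsection{The embedded torus}
Let $m=b^2\dd\vartheta^2+\ell(\vartheta)^2\dd\phi^2$ with $\ell(\vartheta)=a+b\cos\vartheta$ and $a>b>0$, and let $x_T=(\vartheta_T,\phi_T)$. The flat metric $\tilde m=b^2\dd\vartheta^2+\ell(\vartheta_T)^2\dd\phi^2$ has a product of wrapped Gaussians as its heat kernel. By Theorem \ref{thm:comparison} it gives $\PP^h\sim\PP^g$ for every bounded $V$, and the weight is computed from
\[
\fA g=Vg-\frac{\sin\vartheta}{2b\,\ell(\vartheta)}\,\partial_\vartheta g+\frac12\Big(\frac1{\ell(\vartheta)^2}-\frac1{\ell(\vartheta_T)^2}\Big)\partial_\phi^2g .
\]
Every other metric with constant coefficients in $(\vartheta,\phi)$ gives a guided law singular to the bridge.

\subsection{The Poincar\'e disk}
Let $M$ be the unit disk with metric $4|\mathrm{d}x|^2/(1-|x|^2)^2$, where $|x|$ is the Euclidean norm, and guide by its heat kernel. In disk coordinates, the drifts simulated in \cite{CMSS} are
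\[
V_1=-20x,\qquad V_2=x,\qquad V_3=\big(5(1-|x|^2)^2,\,0\big).
\]

\begin{prop}\label{prop:disk}
Formula \eqref{eq:RN} holds for all three drifts. For $V_1$ and $V_3$ the laws $\PP^h$ and $\PP^g$ are equivalent. For $V_2$ they are not.
\end{prop}

\section{Proofs}\label{sec:proofs}

Positive constants $c$ and $C$ may change from line to line.

\subsection{Proof of Theorem \ref{thm:criterion}}
Fix $\chi$ as in the statement. Put $q_t=p(0,x_0;t,\cdot)$ and
\[
R(s,x)=\int_s^T\!\!\int_M p(s,x;t,y)\,|\fA G(t,y)|\dd y\dd t .
\]
Since $G$ has compact support in space, Dynkin's formula gives, for $s<t<T$,
\[
\int_M p(s,x;t,y)G(t,y)\dd y=G(s,x)+\int_s^t\!\!\int_M p(s,x;u,y)\,\fA G(u,y)\dd y\dd u .
\]
By (a) and the continuity of $p$, the left side tends to $h(s,x)$ as $t\uparrow T$. Hence $|h-G|\le R$. The function $q_t$ is bounded on the support of $\chi$, uniformly in $t\in[T/2,T]$. So by (b),
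\begin{equation}\label{eq:L1}
\int_M q_s|h-G|(s,\cdot)\dd x\le\int_M q_sR(s,\cdot)\dd x=\int_s^T\!\!\int_M q_t|\fA G|\dd x\dd t=:\eps(s)
\end{equation}
is finite for $s\geq T/2$ and tends to $0$ as $s\uparrow T$.

We first examine the paths of the bridge. For $s<t$ we have $\int p(s,x;t,y)R(t,y)\dd y\le R(s,x)$. By \eqref{eq:Ph}, $(R/h)(t,X_t)$ is therefore a nonnegative $\PP^h$-supermartingale on $[T/2,T)$, with mean $\eps(t)/h(0,x_0)$. The maximal inequality along rational times and the continuity of $G/h$ give, for $\eta>0$,
\[
\PP^h\Big(\sup_{s\le t<T}\Big|1-\frac Gh(t,X_t)\Big|>\eta\Big)\le\frac{\eps(s)}{\eta\,h(0,x_0)} .
\]
Thus $(G/h)(t,X_t)\to1$ almost surely under $\PP^h$. In particular $X_t$ eventually lies in the support of $\chi$. This support can be taken arbitrarily small, so $\PP^h(S)=1$. It follows that $G=g$ along the final part of the path, and that $(g/h)(t,X_t)\to1$. Furthermore
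\[
\EE^h\int_{T/2}^T\frac{|\fA G|}{h}(t,X_t)\dd t=\frac{\eps(T/2)}{h(0,x_0)}<\infty .
\]
Together these facts give $\PP^h(S_g)=1$.

By \eqref{eq:Ph} and \eqref{eq:Pg}, the density of $\PP^h$ with respect to $\PP^g$ on $\cF_t$ is
\[
Z_t=\frac{g(0,x_0)}{h(0,x_0)}\,\frac{h(t,X_t)}{g(t,X_t)}\,\Psi_t\,\ind_{\{t<\zeta\}} .
\]
Let $Z=\limsup_nZ_{t_n}$ for some $t_n\uparrow T$. The Lebesgue decomposition along a filtration states that $\dd\PP^h=Z\dd\PP^g+\ind_{\{Z=\infty\}}\dd\PP^h$. Let $Z^*$ be the density claimed in the theorem. We have shown that $Z=Z^*<\infty$ almost surely under $\PP^h$. Hence $\dd\PP^h=Z\dd\PP^g$, and $Z=Z^*$ holds $\PP^g$-almost surely on $\{Z>0\}$. In particular $Z\le Z^*$ holds $\PP^g$-almost surely.

On $S_g$ we have $\Psi_t\chi(X_t)\to\Psi_T$. By Fatou's lemma, \eqref{eq:Pg} and (a),
\[
\EE^gZ^*\le\frac{g(0,x_0)}{h(0,x_0)}\liminf_{t\uparrow T}\EE^g[\Psi_t\chi(X_t);\,t<\zeta]
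=\lim_{t\uparrow T}\frac{\int q_tG(t,\cdot)\dd x}{h(0,x_0)}=1=\EE^gZ .
\]
Therefore $Z=Z^*$ almost surely under $\PP^g$. \qed

\subsection{Heat kernel estimates}
In this subsection the metric is arbitrary, and all geometric objects, including $\kappa$ and $r$, refer to it. We use two published results.

\begin{thm}[Varadhan's formula, as in \cite{Nor}]\label{thm:varadhan}
On every connected Riemannian manifold, $\tau\log\kappa(\tau,x,y)\to-\frac12\dist(x,y)^2$ as $\tau\downarrow0$, uniformly on compact subsets of $M\times M$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{Lud}}]\label{thm:ludewig}
Let $M$ be compact, and write
\[
\kappa(\tau,x,y)=(2\pi\tau)^{-d/2}e^{-\dist(x,y)^2/2\tau}A(\tau,x,y).
\]
Uniformly on a neighbourhood of the diagonal, as $\tau\downarrow0$, the derivative $\partial_\tau A$ stays bounded, and $A$ converges with all its spatial derivatives to a smooth function that equals $1$ on the diagonal.
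\end{thm}

We also need an elementary estimate. Let $K$ be compact and $\delta$ small. Suppose that $x\in K$, that $s\le1$, and that $w$ solves the heat equation on $(0,s]\times B(x,\delta)$ with zero initial value. Then
\begin{equation}\label{eq:interior}
|w|+|\partial_sw|+|\nabla w|+|\nabla^2w|\le Ce^{-c/s}\sup|w|\qquad\text{on }\{s\}\times B(x,\delta/2),
\end{equation}
with $c$ and $C$ depending only on $K$ and $\delta$. Indeed, the extension of $w$ by zero to negative times is a smooth solution. Brownian motion travels a fixed distance by time $s$ with probability at most $Ce^{-c/s}$. Optional stopping therefore bounds $w$ on $(0,s]\times B(x,3\delta/4)$, and interior parabolic estimates bound the derivatives.

Part (ii) of the next lemma remains valid on the cut locus. Its proof follows Molchanov's device of splitting the kernel at an intermediate time \cite{Mol}; see also \cite{NSt}.

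\begin{lem}\label{lem:kernel}
Let $K$ be a compact subset of an arbitrary connected Riemannian manifold.
\begin{enumerate}
\item[(i)] There is $\delta>0$ such that, for $x\in K$, $\dist(x,y)\le\delta$ and $0<\tau\le2T$,
\[
\kappa(\tau,x,y)=(2\pi\tau)^{-d/2}\exp\big(-\dist(x,y)^2/2\tau+\alpha(\tau,x,y)\big).
\]
Here $\dist^2$ is smooth, $\alpha$, $\partial_\tau\alpha$, $\nabla_x\alpha$ and $\nabla_x^2\alpha$ are bounded, and $\alpha\to0$ as $\tau+\dist(x,y)\to0$.
\item[(ii)] Let $u(\tau,x)=\kappa(\tau,x,x_T)$. As $\tau\downarrow0$, uniformly in $x\in K$,
\[
\tau\,\frac{|\nabla u|}{u}=O(1),\qquad\tau^2\,\frac{\nabla^2u}{u}=H_{\tau,x}+o(1),
\]
where $H_{\tau,x}$ is a positive semidefinite form with trace $r(x)^2+o(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Embed a relatively compact neighbourhood of $K$ isometrically in a compact manifold with heat kernel $\hat\kappa$. This can be done by doubling a smooth domain and extending the metric. Fix a small $\delta_0$. For $y$ within distance $\delta_0$ of $K$, the function $w=\kappa(\cdot,\cdot,y)-\hat\kappa(\cdot,\cdot,y)$ solves the heat equation on $B(y,2\delta_0)$ with zero initial value. By Theorem \ref{thm:varadhan} it is bounded on $(0,1]\times\partial B(y,\delta_0)$, uniformly in $y$. By the maximum principle the same bound holds inside.

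By \eqref{eq:interior}, $w$ and the relevant derivatives are $O(e^{-c/\tau})$ on $B(y,\delta_0/2)$. If $\delta^2\le c$, this is smaller than $e^{-\delta^2/2\tau}$ times any power of $\tau$. So for small $\delta$ and $\tau$ the claim follows from Theorem \ref{thm:ludewig} for $\hat\kappa$. For the remaining $\tau$ it holds because $\kappa$ is smooth and positive.

(ii) Take $\delta$ small enough for (i) and \eqref{eq:interior}. With $c$ from \eqref{eq:interior}, fix $\theta\in(0,\frac12)$ such that $c/\theta\ge2+\max_Kr^2$. For $x\in K$ write
\begin{equation}\label{eq:split}
u(\tau,x')=\int_{B(x,\delta)}\kappa(\theta\tau,x',y)\,u(\tau-\theta\tau,y)\dd y+w(\theta\tau,x'),
\end{equation}
where $w(s,x')=\int_{M\setminus B(x,\delta)}\kappa(s,x',y)u(\tau-\theta\tau,y)\dd y$. On $B(x,\delta)$ the function $w$ solves the heat equation with zero initial value. For $s\le\theta\tau$ and small $\tau$, Theorem \ref{thm:varadhan} gives
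\[
0\le w(s,x')\le u(s+\tau-\theta\tau,x')\le e^{1/\tau}
\]
there. By \eqref{eq:interior}, $w$ and its first two spatial derivatives at $(\theta\tau,x)$ are $O(e^{-(1+\max_Kr^2)/\tau})$. By Theorem \ref{thm:varadhan} this is $o(u(\tau,x))$.

Consequently the measure
\[
\nu(\mathrm{d}y)=\ind_{B(x,\delta)}(y)\,\frac{\kappa(\theta\tau,x,y)\,u(\tau-\theta\tau,y)}{u(\tau,x)}\dd y
\]
has mass $1-o(1)$. Put $\xi(y)=-\frac1{2\theta}\mathrm{d}_x\dist(x,y)^2$, a covector at $x$ of length $\dist(x,y)/\theta\le\delta/\theta$. Differentiate \eqref{eq:split} in $x'$ at $x'=x$ and use (i). This gives
\[
\tau\,\frac{\mathrm{d}u}{u}=\int\xi\dd\nu+o(1),\qquad\tau^2\,\frac{\nabla^2u}{u}=\int\xi\otimes\xi\dd\nu+o(1).
\]
Set $H_{\tau,x}=\int\xi\otimes\xi\dd\nu$. It remains to find its trace. With $a=\dist(x,y)$ we have $r(y)\ge|r(x)-a|$, so
\[
\frac{a^2}{\theta}+\frac{r(y)^2}{1-\theta}-r(x)^2\ge\frac{(a-\theta r(x))^2}{\theta(1-\theta)}=\frac{\theta}{1-\theta}\big(|\xi(y)|-r(x)\big)^2 .
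\]
By Theorem \ref{thm:varadhan}, the density of $\nu$ is at most $\exp\big(-[\theta(|\xi|-r(x))^2-o(1)]/2\tau\big)$. Hence $\nu$ concentrates where $|\xi|$ is close to $r(x)$, and $\int|\xi|^2\dd\nu=r(x)^2+o(1)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:gauss}}
After a linear change of coordinates, $m(x_T)$ is the identity matrix $\mathrm{Id}$. On a small coordinate ball $B$ we have $\fL=\frac12m^{ij}\partial_{ij}+\beta^i\partial_i$, with $\beta$ bounded and $m^{ij}=\delta^{ij}+O(|x|)$.

\emph{The case $Q=\mathrm{Id}$.} Definition \ref{def:gauss} gives
\begin{align*}
\partial_t\log g&=\frac d{2\tau}-\frac{|x|^2}{2\tau^2}+O\Big(\frac{|x|^3}{\tau^2}+1\Big),\\
\partial_i\log g&=-\frac{x^i}{\tau}+O\Big(\frac{|x|^2}\tau+1\Big),\qquad
\partial_{ij}\log g=-\frac{\delta_{ij}}\tau+O\Big(\frac{|x|}\tau+1\Big).
\end{align*}
In $\fA g/g=\fA\log g+\frac12|\nabla\log g|^2$ the leading terms cancel, and
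\begin{equation}\label{eq:residual}
\Big|\frac{\fA g}g\Big|+|\nabla\log g|\le C\,e(t,x),\qquad e(t,x)=\frac{|x|^3}{\tau^2}+\frac{|x|}\tau+1 .
\end{equation}
Shrink $B$ so that $\psi\ge|x|^2/4$ on it, and let $\chi$ be a cut-off function supported in $B$. The substitution $x=\sqrt\tau\,y$ proves (a) of Theorem \ref{thm:criterion}. Since $\fA(\chi g)=\chi\fA g+g\fL\chi+\langle\nabla\chi,\nabla g\rangle$, the same substitution gives
\[
\int_M|\fA(\chi g)|\dd x\le C\int_Be\,g\dd x\le C\tau^{-1/2},
\]
which proves (b).

It remains to show that $\PP^g(S\setminus S_g)=0$. If $B$ is small enough, then on $B$
\[
\fL^g|x|^4=-\frac{4|x|^4}\tau+O\Big(\frac{|x|^5}\tau+|x|^2\Big)\le-\frac{7|x|^4}{2\tau}+C|x|^2\le-\frac{3|x|^4}\tau+C\tau .
\]
Hence $\fA^g(|x|^4/\tau^3)\le C/\tau^2$. Fix $s<T$, and let $A_s$ be the event that $X_t\in B$ for all $t\in[s,T)$. Apply It\^o's formula from time $s$ until the exit from $B$. This yields $\EE^g[|X_t|^4;A_s]\le C_s\tau^2$ for $s\le t<T$. By H\"older's inequality, $\EE^g[e(t,X_t);A_s]\le C_s\tau^{-1/2}$, which is integrable in $t$. The events $A_s$ with $s$ rational cover $S$, so \eqref{eq:residual} proves the claim.

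\emph{The case $Q\ne\mathrm{Id}$.} Let $g_0(t,x)=\kappa(T-t,x,x_T)$, with $\kappa$ the heat kernel of $m$. By Lemma \ref{lem:kernel}(i), $g_0$ is Gaussian at $x_T$ with precision $\mathrm{Id}$. The first case gives $\PP^h\ll\PP^{g_0}$. By Lemma \ref{lem:girsanov}(ii), it therefore suffices to show that $\PP^h$-almost surely
\[
J=\int_0^T\frac{Y_t}{\tau}\dd t=\infty,\qquad\text{where }Y_t=\tau\,|\nabla\log(g/g_0)|^2(t,X_t).
\]

Under $\PP^h$, the density of $X_t$ is $q_th(t,\cdot)/h(0,x_0)$. By \eqref{eq:L1} it is within $o(1)$ in $L^1$ of $q_t\chi g_0(t,\cdot)/h(0,x_0)$. Moreover $q_t(x)\to h(0,x_0)$ as $(t,x)\to(T,x_T)$. So $X_t/\sqrt\tau$ converges in law to a standard normal vector $\eta$. Since
\[
\sqrt\tau\,\partial_x\log(g/g_0)=-(Q-\mathrm{Id})\,x/\sqrt\tau+O\big(|x|^2/\sqrt\tau+\sqrt\tau\big),
\]
$Y_t$ converges in law to $|(Q-\mathrm{Id})\eta|^2$, which is almost surely positive.

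We finish by the argument of Jeulin's lemma \cite{Jeu}. Suppose that $A=\{J\le k\}$ has probability $\PP^h(A)=2a>0$ for some $k$. There is $\eps>0$ with $\PP^h(Y_t\le\eps)\le a$ for all $t$ near $T$. For these $t$ we have $\EE^h[Y_t;A]\ge a\eps$. Hence $\EE^h[J;A]=\infty$, a contradiction. \qed

\subsection{Proof of Theorems \ref{thm:comparison} and \ref{thm:main}}
Theorem \ref{thm:main} is the case $\tilde m=m$ of Theorem \ref{thm:comparison}. By Lemma \ref{lem:kernel}(i), $g$ is Gaussian at $x_T$ with precision $\tilde m(x_T)$. In view of Proposition \ref{prop:gauss}, we only have to prove that $\PP^g(\cN\setminus S)=0$.

Fix a compact set $K$. Tildes refer to $\tilde m$, and all estimates below are uniform on $K$ as $\tau\downarrow0$. The operator $\fL-\frac12m^{ij}\tilde\nabla^2_{ij}$ is of first order, with bounded coefficients on $K$, and the two metrics are comparable there. Also $\partial_tg=-\frac12\tilde\Delta g$. So Lemma \ref{lem:kernel}(ii) gives, for some $c>0$,
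\[
\tau^2\,\frac{\fL g}g\ge c\,\tilde r^2-o(1),\qquad\tau^2\,\frac{\partial_tg}g=-\frac{\tilde r^2}2+o(1).
\]
Put $\varphi=-\tau\log g$. Then $\varphi=\tilde r^2/2+o(1)$ by Theorem \ref{thm:varadhan}, and $|\nabla\varphi|$ is bounded on $[0,T)\times K$ by Lemma \ref{lem:kernel}(ii). As $\fA^g\log g=\fA g/g+\frac12|\nabla\log g|^2\ge\fA g/g$, we obtain
\begin{equation}\label{eq:lyap}
\tau\,\fA^g\varphi=\tau\log g-\tau^2\fA^g\log g\le-c\,\tilde r^2+o(1)=-2c\,\varphi+o(1).
\end{equation}

Consider the event that $X$ stays in $K$. On it, the martingale part of $\varphi(t,X_t)$ has finite quadratic variation, so it converges almost surely as $t\uparrow T$. Let $\eps>0$. By \eqref{eq:lyap}, for $t$ near $T$ the drift of $\varphi(t,X_t)$ is at most $-c\eps/\tau$ whenever $\varphi(t,X_t)\ge\eps$. Since $\int^T\dd t/\tau=\infty$, the process lies below $\eps$ at times arbitrarily close to $T$. During a later excursion above $\eps$, it exceeds $\eps$ by at most the oscillation of the martingale part, and this oscillation tends to zero. Hence $\limsup_{t\uparrow T}\varphi(t,X_t)\le\eps$. It follows that $\tilde r(X_t)\to0$. Letting $K$ exhaust $M$ completes the proof. \qed

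\subsection{Proof of Theorem \ref{thm:osgood}}
We use two more published results. The first is the Davies--Gaffney estimate, which follows from the integrated maximum principle \cite[Theorem 12.1]{Gri}.

\begin{thm}\label{thm:davies}
Let $P_t$ be the minimal heat semigroup of $\frac12\Delta$ on any Riemannian manifold, and let $f$ be bounded and $1$-Lipschitz. For every real $\lambda$, the operator $e^{-\lambda f}P_te^{\lambda f}$ has norm at most $e^{\lambda^2t/2}$ on $L^2(M)$.
\end{thm}

The second is the Garsia--Rodemich--Rumsey inequality \cite{GRR}, \cite[Theorem 2.1.3]{SV}, for the Young function $e^{x^2/4d}-1$ and the gauge $\sqrt\delta$.

\begin{thm}\label{thm:grr}
Let $f$ be continuous on $[0,t]$, and put
\[
\Gamma_t=\int_0^t\!\!\int_0^t\exp\Big(\frac{|f(u)-f(s)|^2}{4d\,|u-s|}\Big)\dd u\dd s .
\]
For $0\le s<s+\delta\le t$,
\[
|f(s+\delta)-f(s)|^2\le C_d\,\delta\,\big(1+\log(1+4\Gamma_t/\delta^2)\big).
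\]
\end{thm}

Let $\BB=\PP_{\nabla\log g}$. For $V=0$ we have $g=h$, so \eqref{eq:Ph} and \eqref{eq:Pg} show that $\BB$ is the law of the Brownian bridge. By Theorem \ref{thm:main}, $\BB(\cN)=1$. Put $I_t=\int_0^t|V|^2(s,X_s)\dd s$. By Lemma \ref{lem:girsanov}(ii), it is enough to show that $I_{\zeta-}<\infty$ almost surely under $\PP^g$, for then $\PP^g\ll\BB$. This is clear if $\rho$ is bounded. So assume that $\rho$ is unbounded. It suffices to prove that
\[
E=\Big\{\sup_{t<\zeta}r(X_t)=\infty\Big\}
\]
is a $\PP^g$-null set. From now on $\Gamma_t$ is formed with $f(s)=r(X_s)$.

\emph{Step 1: $\EE_\BB\Gamma_T<\infty$.} Let $0<s<t<T$. Under $\BB$, the pair $(X_s,X_t)$ has density
\[
\kappa(s,x_0,x)\,\kappa(t-s,x,y)\,\kappa(T-t,y,x_T)/\kappa(T,x_0,x_T).
\]
By Lemma \ref{lem:kernel}(i), $\|\kappa(s,x_0,\cdot)\|_2^2=\kappa(2s,x_0,x_0)\le Cs^{-d/2}$, and similarly at $x_T$. Apply Theorem \ref{thm:davies} to $r\wedge n$ and let $n\to\infty$ using Fatou's lemma. For $\xi=(r(X_t)-r(X_s))/\sqrt{t-s}$ and all real $\lambda$, this gives
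\[
\EE_\BB e^{\lambda\xi}\le C\,\big(s(T-t)\big)^{-d/4}e^{\lambda^2/2}.
\]
Integrating $\lambda$ against the normal law $N(0,\frac12)$ yields $\EE_\BB e^{\xi^2/4}\le C(s(T-t))^{-d/4}$. By Jensen's inequality, $\EE_\BB e^{\xi^2/4d}\le C(s(T-t))^{-1/4}$. The right side is integrable over $0<s<t<T$.

\emph{Step 2: transfer to the guided process.} Define
\[
a_n=\inf\{s:\rho(s)>2^n\},\qquad\ell_n=a_{n+1}-a_n .
\]
Then $a_n\uparrow\infty$, $\rho\le2^n$ on $[0,a_n)$ and $\rho>2^n$ on $(a_n,\infty)$. The assumption on $\rho$ implies
\begin{equation}\label{eq:diverge}
\sum_n2^{-n}\ell_n=\infty .
\end{equation}
Choose $n_0\geq1$ with $a_{n_0}>r(x_0)$. For $n\ge n_0$, let $T_n$ be the first time at which $r(X_t)=a_n$. On $E$ we have $T_n<\zeta$ for all such $n$.

Under $\PP^g$ put $L_t=\int_0^t\langle V,U_s\dd W_s\rangle$. By Lemma \ref{lem:girsanov}(i),
\[
\EE^g\big[\Gamma_{T_n}e^{-L_{T_n}-I_{T_n}/2};\,T_n<\zeta\big]=\EE_\BB[\Gamma_{T_n};\,T_n<\zeta]\le\EE_\BB\Gamma_T .
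\]
By Markov's inequality and the Borel--Cantelli lemma, almost surely on $E$ we have $\log\Gamma_{T_n}\le n+L_{T_n}+\frac12I_{T_n}$ for large $n$. The positive local martingale $e^{L_t-I_t/2}$ is almost surely bounded on $[0,\zeta)$. Hence, almost surely on $E$,
\begin{equation}\label{eq:Gamma}
\log\Gamma_{T_n}\le2n+I_{T_n}\qquad\text{for large }n.
\end{equation}

\emph{Step 3: a pathwise contradiction.} Fix a path in $E$ that satisfies \eqref{eq:Gamma}. Constants may now depend on the path. Put $\delta_n=T_{n+1}-T_n$, so that $\sum_n\delta_n\le T$. Before time $T_{k+1}$ we have $|V|\le2^{k+1}$ along the path. Therefore
\[
I_{T_{n+1}}\le C+4\sum_{k=n_0}^n4^k\delta_k .
\]
Apply Theorem \ref{thm:grr} on $[0,T_{n+1}]$ to the increment over $[T_n,T_{n+1}]$. Using \eqref{eq:Gamma} and $\delta\log(1/\delta)\le1$, we find for large $n$ that
\[
\ell_n^2\le C\Big(n+\delta_n\sum_{k=n_0}^n4^k\delta_k\Big).
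\]
This also holds when $\delta_n=0$, since then $\ell_n=0$. Divide by $4^n$, take square roots and use $\sqrt{ab}\le a+b$:
\[
2^{-n}\ell_n\le C\Big(2^{-n}\sqrt n+\delta_n+\sum_{k=n_0}^n4^{k-n}\delta_k\Big).
\]
The right side is summable in $n$, which contradicts \eqref{eq:diverge}. Hence $\PP^g(E)=0$. \qed

\subsection{Proof of Corollary \ref{cor:moments}}
Under $\BB$ put $L=\int_0^T\langle V,U_s\dd W_s\rangle$ and $\cE_\lambda=\exp(\lambda L-\frac12\lambda^2I_T)$. The guided law for the drift $\lambda V$ is $\cE_\lambda\dd\BB$, and its weight is $\Psi_T^\lambda$. So \eqref{eq:density} gives $\EE_\BB[\cE_\lambda\Psi_T^\lambda]=p_\lambda(0,x_0;T,x_T)/g(0,x_0)$. By the Cauchy--Schwarz inequality,
\[
\big(\EE^g\Psi_T^\gamma\big)^2=\big(\EE_\BB[\cE_1\Psi_T^\gamma]\big)^2\le\EE_\BB\big[\cE_{2\gamma}\Psi_T^{2\gamma}\big]\,\EE_\BB\big[\cE_1^2/\cE_{2\gamma}\big].
\]
The claim follows because $\cE_1^2/\cE_{2\gamma}=\cE_{2-2\gamma}\exp((2\gamma-1)^2I_T)$ and $\EE_\BB\cE_{2-2\gamma}=1$. \qed

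\subsection{Proof of Theorem \ref{thm:sharp} and Proposition \ref{prop:disk}}
By \eqref{eq:Pg} and the positivity of $p$, the guided process lies in any given nonempty open set at time $T/4$ with positive probability. We combine this with a Lyapunov test of Khasminskii's type.

\begin{lem}\label{lem:explode}
Let $D\subset M$ be open, and let $f$ be smooth near $\overline D$. Suppose that $f>0$ on $D$, that $\inf_Df=0$, that $f=\eps>0$ on $\partial D$, and that $\fL^gf\le-1$ on $[0,T/2]\times D$. Then $\PP^g(\zeta\le T/2)>0$.
\end{lem}
\begin{proof}
Put $a=\min(\eps,T/4)$. Start the process at time $T/4$ from a point $x$ of the nonempty open set $D\cap\{f<a\}$. Let $\sigma$ be the minimum of $T/2$ and the exit time from $D$. Up to $\sigma\wedge\sigma_n$, the process $f(X_t)+t-T/4$ is a nonnegative supermartingale. On $\{\zeta>T/2\}$ its final value is at least $a$ for large $n$. By Fatou's lemma, that event has probability at most $f(x)/a<1$.
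\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
In both cases $\nabla\log g=-x/\tau$.

(i) We have $s/(2\rho(s))\le\int_{s/2}^s\dd u/\rho(u)\to0$ as $s\to\infty$. So we can choose $a>0$ such that $\rho(x)-x/\tau\ge\rho(x)/2$ for $x\ge a$ and $t\le T/2$, and such that $\int_a^\infty\dd s/\rho(s)<T/8$. With positive probability, $X_{T/4}>a+1$ and $|W_t-W_{T/4}|\le1$ on $[T/4,T/2]$. On this event $Y_t=X_t-(W_t-W_{T/4})$ satisfies $Y'\ge\rho(Y-1)/2$ on $[T/4,T/2\wedge\zeta)$. Hence it reaches infinity before time $T/2$.

(ii) Use the global coordinates $y$ and $z=w-y^2$. Then $Vy=z$ and $Vz=0$. With $W$ the driving noise in the coordinates $(y,w)$, the unconditioned process satisfies
\[
\dd y=z\dd t+\dd W^1,\qquad\dd z=-\dd t+\dd W^2-2y\dd W^1 .
\]
This is a linear SDE, so it does not explode. Guiding adds $-y/\tau$ to the drift of $y$ and $(y^2-z)/\tau$ to the drift of $z$.

Let $f=y^{-1/4}+z^{-1/4}$ and $D=\{y>0,\ z>0,\ f<\eps\}$. On $D$ both $y$ and $z$ exceed $\eps^{-4}$. We compute
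\[
\fL^gf=-\tfrac14y^{-5/4}\Big(z-\frac y\tau\Big)+\tfrac5{32}y^{-9/4}-\tfrac14z^{-5/4}\Big(\frac{y^2-z}\tau-1\Big)+\tfrac5{32}z^{-9/4}(1+4y^2).
\]
For $\tau\in[T/2,T]$, $y\ge1$ and $z\ge\max(1,5T)$ this gives
\[
\fL^gf\le C-\tfrac14z\,y^{-5/4}-\tfrac1{8T}y^2z^{-5/4}.
\]
If $z\ge y^{3/2}$, then $zy^{-5/4}\ge y^{1/4}$. Otherwise $y^2z^{-5/4}\ge y^{1/8}$. In both cases $\fL^gf\le C-cy^{1/8}$, which is at most $-1$ on $D$ if $\eps$ is small. Now apply Lemma \ref{lem:explode}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:disk}]
Formula \eqref{eq:RN} is Theorem \ref{thm:main}. The hyperbolic length of $V_3$ is at most $10$, so Theorem \ref{thm:osgood} applies to it.

Let $\kappa_n(\tau,r)$ be the heat kernel of $n$-dimensional hyperbolic space. Millson's identity \cite{GN} gives $\partial_r\kappa_2=-2\pi e^{\tau}\sinh(r)\,\kappa_4$. By \cite{DM}, for $\tau\in[T/2,T]$ the kernel $\kappa_n$ is comparable to $(1+r)^{(n-1)/2}e^{-r^2/2\tau-(n-1)r/2}$. Hence $g$ is a decreasing function of $r$, and $|\nabla\log g|\le C(1+r)$ for $t\le T/2$.

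For $V_1$ take
\[
F=\cosh r=1+\frac{2|x-x_T|^2}{(1-|x|^2)(1-|x_T|^2)} .
\]
Then $\frac12\Delta F=F$ and $\langle\nabla\log g,\nabla F\rangle\le0$. The formula for $F$ shows that $V_1F\le0$ when $|x|\ge|x_T|$. Thus $\fL^gF\le CF$, and $e^{-Ct}F(X_t)$ is a positive local supermartingale on $[0,\zeta)$. It is almost surely bounded, so $\PP^g(\cN)=1$.

For $V_2$ take $f=1-|x|^2$. Then $\Delta f\le0$, $V_2f=-2|x|^2$ and $|\nabla f|\le f$. For $t\le T/2$ this gives $\fL^gf\le-2|x|^2+C(1+r)f$. As $|x|\to1$ we have $r=O(\log(1/f))$, so the right side tends to $-2$. Lemma \ref{lem:explode}, with $D=\{f<\eps\}$ and $\eps$ small, shows that $\PP^g(\cN)<1$.
\end{proof}

\end{document}
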